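\documentclass[12pt]{amsart}

\usepackage{mathrsfs,amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{{\mathscr{A}}}
\newcommand{\CCC}{{\mathscr{C}}}
\newcommand{\DDD}{{\mathscr{D}}}
\newcommand{\EEE}{{\mathscr{E}}}
\newcommand{\TTT}{{\mathscr{T}}}
\newcommand{\chit}{\chi_{\mathrm{top}}}
\newcommand{\ad}{\mathrm{a}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
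\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\z}{\operatorname{z}}
\newcommand{\rk}{\operatorname{rk}}
\def \ge {\geqslant}
\def \le {\leqslant}

\title[Automorphism groups of iterated fibrations]{Automorphism groups of iterated fibrations of compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the automorphism group of a compact complex variety is Jordan if the variety is obtained by iterated fibrations and bimeromorphic modifications from K\"ahler manifolds, arbitrary surfaces, and homogeneous manifolds. We also prove that the automorphism group of any compact complex manifold is Jordan if its group of connected components is.
\end{abstract}

\maketitle
\tableofcontents

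\section{Introduction}

Automorphisms of a compact complex manifold form a complex Lie group, but for non-K\"ahler manifolds very little is known about this group in general. One can try to compare its finite subgroups with those of a linear group, using the following notion.

\begin{definition}[{see \cite[Definition~2.1]{Popov2011}}]
A group $\Gamma$ is \emph{Jordan} if all its finite subgroups have normal abelian subgroups of index bounded by a constant that depends only on $\Gamma$.
\end{definition}

The model example is $\GL_n(\CC)$, by a theorem of C.\,Jordan. V.\,Popov \cite{Popov-Lie} proved that connected Lie groups are Jordan. It is an open question whether the whole group $\Aut(X)$ is Jordan for every compact complex manifold $X$; see the survey \cite{LMZ}. The answer is positive for projective varieties \cite{MengZhang}, for K\"ahler manifolds \cite{Kim}, and for Fujiki's class $\CCC$, see \cite{MPZ} and \cite{JiaMeng}. Outside this class, Yu.\,Prokhorov and C.\,Shramov gave a positive answer for Inoue and primary Kodaira surfaces \cite{PS-IK}, and then for all surfaces \cite{PS-surfaces}. In higher dimensions it is known for Hopf manifolds \cite{Savelyeva}, Bogomolov--Guan manifolds \cite{BKKY}, parallelizable manifolds \cite{Golota}, and manifolds of Kodaira dimension at least $\dim X-2$, see \cite{Loginov}. J.\,Daura Serrano \cite{Daura} proved that even the homeomorphism group is Jordan for solvmanifolds and other closed aspherical locally homogeneous spaces.

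Many non-K\"ahler manifolds are constructed as fibrations. However, the Jordan property is not preserved by group extensions, and the standard counterexamples come precisely from fibrations. Namely, if $E$ is an elliptic curve, then neither the bimeromorphic selfmaps nor the diffeomorphisms of $E\times\PP^1$ form a Jordan group, see \cite{Zarhin} and \cite{CPS}. Our goal is to show that nothing like this happens for biholomorphic automorphisms, for a wide class of fibers and any number of successive fibrations. By a \emph{variety} we mean an irreducible reduced compact complex space.

\begin{definition}\label{definition:basic}
A surjective holomorphic map of varieties $\pi\colon Y\to Z$ is \emph{basic} if it is of one of the following types:
\begin{itemize}
\item[(K)] all irreducible components of a general fiber are in class $\CCC$, that is, are bimeromorphic to compact K\"ahler manifolds;
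\item[(S)] a general fiber has dimension $2$;
\item[(H)] a general fiber is a connected manifold $F$ on which the group $\Aut^0(F)$ has finitely many orbits.
\end{itemize}
\end{definition}

Type (K) includes all maps of relative dimension $0$ or $1$. Fibers of type (H) include all compact homogeneous manifolds and all diagonal Hopf manifolds. No condition is imposed on degenerate fibers. Our main result is the following.

\begin{theorem}\label{theorem:main}
Let
\begin{equation}\label{eq:tower}
Y_m\longrightarrow Y_{m-1}\longrightarrow\ldots\longrightarrow Y_0
\end{equation}
be a sequence of basic maps, where $Y_0$ is a point. Then the automorphism group of every variety $X$ bimeromorphic to $Y_m$ is Jordan.
\end{theorem}

We do not assume that automorphisms of $X$ preserve any of the maps in \eqref{eq:tower}. There are no restrictions on the dimension, the algebraic dimension, or the fundamental group of $X$. The theorems on automorphism groups proved in \cite{PS-IK} and \cite{PS-surfaces} correspond to a single map of type (S). There is also a relative version, in which the base is arbitrary.

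\begin{theorem}\label{theorem:relative}
Let \eqref{eq:tower} be a sequence of basic maps, where $Y_0$ is any compact complex manifold with Jordan automorphism group. Let $X$ be a variety bimeromorphic to $Y_m$. Then the automorphisms of $X$ that descend to automorphisms of $Y_0$ form a Jordan group.
\end{theorem}

Our arguments also give the following.

\begin{corollary}\label{corollary:examples}
The group $\Aut(X)$ is Jordan in each of the following cases:
\begin{itemize}
\item[(i)] $X$ is a subvariety of an iterated holomorphic fiber bundle whose fibers are compact K\"ahler manifolds, compact complex surfaces, compact homogeneous manifolds, or diagonal Hopf manifolds, in any order;
\item[(ii)] $X$ is a smooth compact complex threefold that contains a divisor or has a dominant meromorphic map to a surface.
\end{itemize}
\end{corollary}

We do not settle the question for all compact complex manifolds. For instance, our method does not apply to a general non-K\"ahler threefold without divisors and fibrations. However, we reduce the question to the group of connected components.

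\begin{theorem}\label{theorem:components}
Let $X$ be an arbitrary compact complex manifold. If the group $\Aut(X)/\Aut^0(X)$ is Jordan, then so is $\Aut(X)$.
\end{theorem}

The starting point of the proofs is topological. If the commutators of a finite group lie in a \emph{fixed} compact torus acting on a manifold, then their orders are bounded in terms of Chern classes. For circle bundles over a two-dimensional torus this is essentially contained in \cite[\S4]{PS-IK} and \cite[Proposition~2.10]{Riera-Symp}. In general we use the nilpotency of the Chern class, in the spirit of the classical argument of A.\,Blanchard \cite{Blanchard}. The complex structure is needed to produce such a torus, and to replace \eqref{eq:tower} by an equivariant fibration.

The paper is organized as follows. In~\S\ref{section:preliminaries} we recall some standard facts. In~\S\ref{section:tori} we bound commutators and prove Theorem~\ref{theorem:components}. In~\S\ref{section:sheaves} we apply this bound to coherent sheaves and invariant subvarieties. In~\S\ref{section:tame} we study the manifolds that will appear as fibers, and in~\S\ref{section:equivariant} we deal with equivariant fibrations. In~\S\ref{section:products} we consider maps to products of non-K\"ahler surfaces. Theorems~\ref{theorem:main} and~\ref{theorem:relative} and Corollary~\ref{corollary:examples} are proved in~\S\ref{section:towers}.

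\smallskip
\textbf{Notation.}
Manifolds are connected. A \emph{general} point of a variety is any point outside a suitable proper closed analytic subset. A \emph{fibration} is a surjective holomorphic map of compact complex manifolds with connected fibers. We write $\TTT_X$ for the tangent sheaf, $\ad(X)$ for the algebraic dimension, $\bb_i(X)$ for the Betti numbers, and $\chit(X)$ for the topological Euler characteristic of $X$. The identity component of $\Aut(X)$ is $\Aut^0(X)$, and the center of a group $\Gamma$ is $\z(\Gamma)$. A surface of class VII is a smooth compact complex surface, not necessarily minimal, with $\bb_1=1$ and Kodaira dimension $-\infty$. Hopf, Inoue, and Kodaira surfaces are minimal, and Inoue surfaces have $\bb_2=0$.

\section{Preliminaries}
\label{section:preliminaries}

In this section we fix some terminology and recall several known results.

We say that a family of finite groups is \emph{strongly Jordan} if there is a constant $J$ such that every group of the family has an abelian subgroup of index at most $J$ generated by at most $J$ elements. A group is strongly Jordan if the family of its finite subgroups is. Such a group is Jordan, because a subgroup of index at most $J$ contains a normal subgroup of index at most $J!$. The property of a family is preserved by passing to subgroups, quotients, and direct products of two members. The group $\GL_n(\CC)$ is strongly Jordan.

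\begin{theorem}[{\cite[Theorem~1.3]{Riera-Odd}}]\label{theorem:generators}
Finite groups acting faithfully by diffeomorphisms of a given compact manifold are generated by a bounded number of elements.
\end{theorem}

Every variety has a resolution of singularities to which all its automorphisms lift \cite[Theorem~13.2]{BM}. Thus a Jordan group of automorphisms of a variety is strongly Jordan.

\begin{lemma}\label{lemma:groups}
A family of finite groups $G$ is strongly Jordan in each of the following cases:
\begin{itemize}
\item[(i)] the number of generators of $G$ and the order of $[G,G]$ are bounded;
\item[(ii)] there are normal subgroups $K\subset G$ of bounded order such that the quotients $G/K$ form a strongly Jordan family.
\end{itemize}
\end{lemma}

\begin{proof}
The centralizer of any element has index at most $|[G,G]|$. So if $G$ is generated by $r$ elements, then $\z(G)$ has index at most $|[G,G]|^r$. The number of generators of $\z(G)$ is then bounded by Schreier's lemma. This gives assertion~(i). To get assertion~(ii), apply~(i) to the preimage of a suitable abelian subgroup of $G/K$.
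\end{proof}

\begin{remark}\label{remark:central-torus}
Let $F$ be a compact complex manifold, and let $K$ be a maximal compact subgroup of $\Aut^0(F)$. Every compact subgroup of $\Aut^0(F)$ is conjugate to a subgroup of $K$. Hence the compact abelian Lie group $K\cap\z(\Aut^0(F))$ does not depend on $K$, and contains all central elements of finite order. We denote its identity component by $C(F)$. This is a compact torus, it is normal in $\Aut(F)$, and it meets every finite central subgroup of $\Aut^0(F)$ in a subgroup of bounded index.
\end{remark}

We will use Minkowski's theorem, according to which finite groups of automorphisms of a given finitely generated abelian group have bounded order. We will also use Cartan's lemma: an automorphism of finite order of a complex manifold is trivial if it fixes a point and acts trivially on the tangent space at this point. Recall that a non-empty Zariski open subset of a compact complex manifold is connected and is homotopy equivalent to a finite CW-complex.

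For a meromorphic map $\phi$ from a manifold $X$, we denote by $\Ker d\phi$ the saturated subsheaf of $\TTT_X$ that is the kernel of the differential at a general point.

\begin{lemma}\label{lemma:regularization}
Let $X$ be a compact complex manifold, let $\Gamma\subset\Aut(X)$, and let $\phi\colon X\dashrightarrow W$ be a dominant meromorphic map to a variety such that $\Ker d\phi$ is $\Gamma$-invariant. Then there are a $\Gamma$-equivariant bimeromorphic morphism $X'\to X$ and a $\Gamma$-equivariant fibration $X'\to B$ such that $\phi$ factors through a generically finite map $B\dashrightarrow W$.
\end{lemma}

\begin{proof}
By geometric flattening (see \cite{CampanaPeternell}), the irreducible components of general fibers of $\phi$ are the general members of a family of cycles parameterized by a compact irreducible subspace $B_0$ of the Barlet space of $X$. The incidence variety $X_0\subset X\times B_0$ is bimeromorphic to $X$, and $B_0$ is generically finite over $W$. The component passing through a general point is the Zariski closure of the local leaf of $\Ker d\phi$ at this point. Hence the biholomorphic action of $\Gamma$ on the Barlet space preserves $B_0$, and $\Gamma$ acts on $X_0$. Let $B$ be an equivariant resolution of $B_0$, and let $X'$ be an equivariant resolution of the main component of $X_0\times_{B_0}B$.
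\end{proof}

\section{Torus actions}
\label{section:tori}

In this section we study finite groups that normalize a given compact torus. The manifolds in the next two assertions need not be compact.

\begin{lemma}\label{lemma:circle}
Let $M\to Y$ be a smooth principal $\RR/\ZZ$-bundle over a manifold $Y$ with finitely generated integral homology. There is a positive integer $e$ with the following property. Let $a$ and $b$ be diffeomorphisms of $M$ that commute with $\RR/\ZZ$, generate a finite group, and act trivially on $H^*(Y,\ZZ)$. If the commutator $[a,b]$ lies in $\RR/\ZZ$, then $[a,b]^e=1$.
\end{lemma}

\begin{proof}
Let $c\in H^2(Y,\ZZ)$ be the Chern class of the bundle, and let $k\ge 0$ be the largest integer such that $c^k$ is not a torsion class. Let $d$ be the largest integer that divides $c^k$ modulo torsion, and let $t>0$ annihilate the torsion of $H^*(Y,\ZZ)$. We will show that one can take
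\[
e=(k+1)dt^2.
\]

Denote the action of $s\in\RR$ on $M$ by $\rho_s$, and write $ab=\rho_\theta ba$. By averaging, choose a connection form $\eta$ on $M$ invariant under $a$ and $b$. We normalize it to have integral $1$ over the fibers. Its curvature $\omega=d\eta$ is an invariant form on $Y$ which represents $c$ up to sign.

Consider the following diffeomorphisms of $M\times\RR^2$:
\[
\alpha(v,x,y)=\big(\rho_{-\theta y}\,a(v),\,x+1,\,y\big),\qquad
\beta(v,x,y)=\big(b(v),\,x,\,y+1\big).
\]
They commute and preserve the form $\eta+\theta x\,dy$. Taking the quotient, we obtain a principal circle bundle over the manifold $Z=(Y\times\RR^2)/\ZZ^2$ with curvature $\omega+\theta\,dx\wedge dy$. The form $\omega^{k+1}$ has a primitive on $Y$. After averaging, this primitive descends to $Z$. Therefore, the $(k+1)$-th power of the Chern class of the new bundle gives a class $u\in H^{2k+2}(Z,\ZZ)$ represented by
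\[
(k+1)\theta\,\omega^k\wedge dx\wedge dy.
\]

Consider the spectral sequence of the bundle $Z\to\RR^2/\ZZ^2$ with fiber $Y$. Its coefficient systems are trivial. It gives a filtration
\[
H^{2k+2}(Z,\ZZ)=F^0\supset F^1\supset F^2,
\]
where $F^0/F^1\subset H^{2k+2}(Y,\ZZ)$, $F^1/F^2\cong H^{2k+1}(Y,\ZZ)^{\oplus 2}$, and $F^2$ is a quotient of $H^{2k}(Y,\ZZ)$. Every real cohomology class of $Y$ has an invariant representative, and so extends to $Z$. Thus the spectral sequence degenerates over $\RR$. This means that multiplication by $dx\wedge dy$ identifies $H^{2k}(Y,\RR)$ with $F^2\otimes\RR$, and identifies the lattice of integral classes with the image of $F^2$.

The real class of $u$ lies in $F^2\otimes\RR$. Hence $tu\in F^1$ and $t^2u\in F^2$. We conclude that the class $t^2(k+1)\theta\,c^k\in H^{2k}(Y,\RR)$ is integral, so that $e\theta\in\ZZ$.
\end{proof}

\begin{corollary}\label{corollary:torus}
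Let $M$ be a manifold with finitely generated integral homology, and let $T$ be a compact torus acting on $M$ smoothly and freely. Consider a family of finite groups $G$ of diffeomorphisms of $M$ that normalize $T$. If the quotients $G/(G\cap T)$ form a strongly Jordan family, then so do the groups $G$.
\end{corollary}

\begin{proof}
The homology of the manifold $Y=M/T$ is finitely generated, by the spectral sequence of the homotopy fibration $M\to Y\to BT$. By Minkowski's theorem and our assumption, after passing to subgroups of bounded index we may assume that $G$ commutes with $T$ and acts trivially on $H^*(Y,\ZZ)$, and that $G/(G\cap T)$ is abelian with a bounded number of generators. Then $G$ has a bounded number of generators as well.

Write $T=(\RR/\ZZ)^s$, and apply Lemma~\ref{lemma:circle} to the circle bundles $M/\Ker\chi\to Y$ for the $s$ coordinate projections $\chi$. We see that the subgroup $[G,G]\subset T$ has bounded exponent, and hence bounded order. It remains to use Lemma~\ref{lemma:groups}(i).
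\end{proof}

\begin{remark}\label{remark:free-locus}
Let a compact torus act faithfully by automorphisms of a compact complex manifold. Such an action has finitely many stabilizers, and the fixed locus of each non-trivial stabilizer is a proper analytic subset. Thus the points with trivial stabilizer form a non-empty Zariski open subset. In particular, this subset is connected and has finitely generated homology.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theorem:components}]
Put $T=C(X)$, and let $G$ run over the finite subgroups of $\Aut(X)$. By the assumption and Theorem~\ref{theorem:generators}, the images of the homomorphisms
\[
G\longrightarrow \Aut(X)/\Aut^0(X)\times\GL\big(H^0(X,\TTT_X)\big)
\]
form a strongly Jordan family. The kernel is central in $\Aut^0(X)$, so it contains $G\cap T$ as a subgroup of bounded index. By Lemma~\ref{lemma:groups}(ii), the groups $G/(G\cap T)$ form a strongly Jordan family. Now apply Corollary~\ref{corollary:torus} to the locus where $T$ acts freely.
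\end{proof}

\section{Coherent sheaves and invariant subvarieties}
\label{section:sheaves}

In this section we give two more applications of Corollary~\ref{corollary:torus}. An automorphism of a pair $(B,\EEE)$, where $\EEE$ is a sheaf on $B$, is an automorphism of $B$ together with a lift of it to $\EEE$.

\begin{lemma}\label{lemma:sheaf}
Let $\EEE$ be a torsion free coherent sheaf on a compact complex manifold $B$, and let $\Gamma$ be a group of automorphisms of $(B,\EEE)$. If the image of $\Gamma$ in $\Aut(B)$ is Jordan, then $\Gamma$ is strongly Jordan.
\end{lemma}

\begin{proof}
We may assume that $\EEE\neq 0$. The algebra $A=\End(\EEE)$ is finite-dimensional, and $\Gamma$ acts on it by automorphisms. The center of $A$ is a product of local Artinian algebras; let $e_1,\ldots,e_s$ be the corresponding idempotents. The torus
\[
T=\Big\{\sum\zeta_ie_i\ \Big|\ \zeta_i\in\CC,\ |\zeta_i|=1\Big\}
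\]
is normalized by $\Gamma$ and contains all central units of $A$ of finite order. For a finite subgroup $G\subset\Gamma$, the kernel of the homomorphism $G\to\Aut(B)\times\GL(A)$ consists of such units. Hence the groups $G/(G\cap T)$ form a strongly Jordan family.

Let $M$ be the frame bundle of $\EEE$ over the Zariski open set where $\EEE$ is locally free. It is connected and has finitely generated homology. Since $\EEE$ is torsion free, $\Gamma$ acts on $M$ faithfully, and every $e_i$ has constant positive rank over this open set. So $T$ acts on $M$ freely, and Corollary~\ref{corollary:torus} applies.
\end{proof}

The idea of passing to an invariant subvariety and a vector bundle on it was used in \cite{MPZ}. Lemma~\ref{lemma:sheaf} makes it available without any K\"ahler assumption.

\begin{corollary}\label{corollary:subvariety}
Let $X$ be a compact complex manifold, and let $\Gamma\subset\Aut(X)$ preserve a subvariety $D$. If the image of $\Gamma$ in $\Aut(D)$ is Jordan, then $\Gamma$ is Jordan.
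\end{corollary}

\begin{proof}
Let $D'$ be an equivariant resolution of $D$, and let $\EEE$ be the pull-back of $\TTT_X$ to $D'$. By Cartan's lemma, every finite subgroup of $\Gamma$ acts faithfully on $(D',\EEE)$. Now use Lemma~\ref{lemma:sheaf}.
\end{proof}

\section{Tame manifolds}
\label{section:tame}

In this section we introduce the property that we need from the fibers of a fibration. For a compact complex manifold $F$ and an integer $N\ge 0$, put
\[
V_N(F)=H^0(F,\TTT_F)\oplus\bigoplus_{q\ge 0}\ \bigoplus_{a=0}^N H^q\big(F,(\Omega^1_F)^{\otimes a}\big).
\]

\begin{definition}\label{definition:tame}
We say that $F$ is \emph{$N$-tame} if the index $[G:G\cap\Aut^0(F)]$ is bounded as $G$ runs over the finite subgroups of $\Aut(F)$ that act trivially on $V_N(F)$.
\end{definition}

Such a group $G$ centralizes $\Aut^0(F)$. So for an $N$-tame manifold the index $[G:G\cap C(F)]$ is bounded as well, by Remark~\ref{remark:central-torus}.

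\begin{lemma}\label{lemma:tame}
The following compact complex manifolds are $0$-tame:
\begin{itemize}
\item[(i)] manifolds in class $\CCC$;
\item[(ii)] manifolds with trivial tangent bundle;
\item[(iii)] Hopf surfaces;
\item[(iv)] Inoue surfaces;
\item[(v)] finite unramified covers of products of Kodaira surfaces.
\end{itemize}
\end{lemma}

\begin{proof}
Denote the manifold by $F$, and put $\Pi=\pi_1(F)$. In case (i), finite subgroups of $\Aut(F)/\Aut^0(F)$ have bounded order by \cite[Corollary~1.4]{JiaMeng}. In case (ii), the automorphisms acting trivially on $H^0(F,\TTT_F)$ preserve a Hermitian metric. So they form a compact Lie group, which has finitely many components.

In the remaining cases $\Pi$ is virtually polycyclic. Hence $\Out(\Pi)$ embeds into some $\GL_n(\ZZ)$ by \cite{Wehrfritz}. By Minkowski's theorem, it is enough to consider finite groups $G$ with trivial image in $\Out(\Pi)$.

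In case (iii), the group $\Pi$ acts on $\CC^2\setminus\{0\}$ and contains a central contraction $\gamma$. In suitable coordinates one has
\[
\gamma(z_1,z_2)=(\alpha_1z_1+\lambda z_2^l,\ \alpha_2z_2),\qquad 0<|\alpha_1|\le|\alpha_2|<1,\quad \lambda(\alpha_1-\alpha_2^l)=0,
\]
see \cite[\S10]{Kodaira}. The coordinates of an automorphism commuting with $\gamma$ are generalized eigenfunctions of $\gamma^*$ with eigenvalues $\alpha_1$ and $\alpha_2$, so they are polynomials of bounded degree. Thus the centralizer of $\Pi$ in $\Aut(\CC^2\setminus\{0\})$ is a linear algebraic group, and has finitely many components. Its image in $\Aut(F)$ contains $G$, which proves the assertion.

In cases (iv) and (v) the manifold $F$ is aspherical. Let $r$ be the rank of $\z(\Pi)$. As in \cite{Daura}, we use the theorem of Conner and Raymond \cite[Theorem~3.1.16]{LeeRaymond}: a finite group acting faithfully on $F$ with trivial image in $\Out(\Pi)$ embeds into $(\RR/\ZZ)^r$. Suppose that $\Aut(F)$ has a normal subgroup $T$ which is a compact torus of real dimension at least $r$. Put $n=|G|$, and let $T[n]$ be the $n$-torsion subgroup of $T$. Then the finite group $G\cdot T[n]$ embeds into $(\RR/\ZZ)^r$, and so is abelian and annihilated by $n$. Hence it has order at most $n^r$, which gives $G\subset T[n]$. It remains to find $T$.

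For Inoue surfaces of types $\mathrm{S_M}$ and $\mathrm{S^{(-)}}$ one has $r=0$, and for type $\mathrm{S^{(+)}}$ one has $r=1$; see the presentations of $\Pi$ in \cite[\S7]{PS-IK}. In the latter case $H^0(F,\TTT_F)$ is spanned by the field of translations along the factor $\CC$ of the universal cover, and $\Pi$ contains a non-trivial translation of this kind \cite[\S3]{Inoue}. Since $F$ contains no curves, we get $\Aut^0(F)\cong\CC^*$. Take $T$ to be the unit circle.

A primary Kodaira surface $S$ is a principal bundle over an elliptic curve whose structure group is an elliptic curve $E$. One has $\dim H^0(S,\TTT_S)=1$, and the center of $\pi_1(S)$ is $\pi_1(E)$, see \cite[\S\,V.5]{BHPV} and \cite[\S8]{PS-IK}. An automorphism of $S$ acts on the first homology of the base with determinant $1$. So it acts trivially on the commutator subgroup of $\pi_1(S)$, which is a non-trivial subgroup of $\pi_1(E)$. Hence it commutes with $E$. It follows that an elliptic curve acts non-trivially on every secondary Kodaira surface too. Therefore, if $F$ covers a product of $k$ Kodaira surfaces, then $\Aut^0(F)$ contains a compact complex torus of dimension $k$. On the other hand, $F$ is covered by a product of $k$ primary Kodaira surfaces, so that $\dim H^0(F,\TTT_F)\le k$ and $r\le 2k$. Thus we can take $T=\Aut^0(F)$.
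\end{proof}

Surfaces of class VII with $\bb_2>0$ are covered by the next lemma, which needs no classification.

\begin{lemma}\label{lemma:Euler}
Let $F$ be a compact complex manifold with $\chit(F)\neq 0$. There is an integer $N$, depending only on the underlying smooth manifold, such that every finite subgroup of $\Aut(F)$ acts faithfully on $V_N(F)$. In particular, $F$ is $N$-tame.
\end{lemma}

\begin{proof}
Put $n=\dim F$. Let $s$ be the number of simplices in a triangulation of $F$, and put $N=n+s$. Suppose that an automorphism $g$ of prime order acts trivially on $V_N(F)$. By the Smith inequality, its fixed locus has at most $s$ connected components $Z_j$. Let $t_j$ be the trace of $g$ on the cotangent space of $F$ at a point of $Z_j$. By Cartan's lemma, $t_j\neq n$.

Apply the holomorphic Lefschetz formula \cite[\S4]{AtiyahSinger} to the virtual bundle $\sum_p(-1)^p\Omega^p_F\otimes(\Omega^1_F)^{\otimes k}$. The conormal part of $\sum_p(-1)^p\Omega^p_F$ cancels the denominator in this formula. Its cotangent part, multiplied by the Todd class, gives the top Chern class of $Z_j$. Thus
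\[
\sum_{p,q}(-1)^{p+q}\tr\Big(g^*\,\Big|\,H^q\big(F,\Omega^p_F\otimes(\Omega^1_F)^{\otimes k}\big)\Big)=\sum_j\chit(Z_j)\,t_j^k.
\]
For $0\le k\le s$, all the spaces on the left are equivariant direct summands of $V_N(F)$. So the left hand side is the same as for the identity automorphism, that is, it equals $\chit(F)n^k$. Hence
\[
\sum_j\chit(Z_j)P(t_j)=\chit(F)P(n)
\]
for every polynomial $P$ of degree at most $s$. Taking $P(t)=\prod_j(t-t_j)$, we get a contradiction.
\end{proof}

\begin{corollary}\label{corollary:VII}
A surface of class VII is $N$-tame for some $N$ that depends only on the underlying smooth manifold.
\end{corollary}

\begin{proof}
For such a surface one has $\chit=\bb_2$. If $\bb_2=0$, then it is a Hopf or an Inoue surface by Bogomolov's theorem, see \cite{Teleman}. So the assertion follows from Lemmas~\ref{lemma:tame} and~\ref{lemma:Euler}.
\end{proof}

\section{Equivariant fibrations}
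\label{section:equivariant}

In this section we lift the Jordan property from the base of a fibration to its total space.

\begin{theorem}\label{theorem:fibration}
Let $f\colon X\to B$ be a fibration equivariant with respect to a group $\Gamma\subset\Aut(X)$. Suppose that the image of $\Gamma$ in $\Aut(B)$ is Jordan, and that there is an integer $N$ such that a general fiber of $f$ is $N$-tame. Then $\Gamma$ is Jordan.
\end{theorem}

We keep these assumptions until the end of the section, and write $F_b=f^{-1}(b)$. Let $\EEE$ be the quotient of the sheaf
\[
f_*\TTT_{X/B}\oplus\bigoplus_{q\ge 0}\ \bigoplus_{a=0}^N R^qf_*\big((\Omega^1_{X/B})^{\otimes a}\big)
\]
by its torsion. The group $\Gamma$ acts on $(B,\EEE)$. Let $\Gamma_0$ be the kernel of this action. By Lemma~\ref{lemma:sheaf}, the group $\Gamma/\Gamma_0$ is strongly Jordan.

By Grauert's theorems, there is a non-empty Zariski open subset $B^\circ\subset B$ over which $f$ is smooth, the fibers are $N$-tame, and the above direct images are locally free and commute with base change. Taking the union of its translates, we may assume that $B^\circ$ is $\Gamma$-invariant. Put $X^\circ=f^{-1}(B^\circ)$.

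Let $b\in B^\circ$. The group $\Gamma_0$ acts trivially on $V_N(F_b)$. An element of $\Gamma_0$ that is trivial on $F_b$ is also trivial on the normal bundle of $F_b$. So by Cartan's lemma finite subgroups of $\Gamma_0$ act on $F_b$ faithfully.

Denote by $P$ the torsion subgroup of $\z(\Gamma_0)$. It is normal in $\Gamma$. We are going to obtain the required torus from the closure of $P$.

\begin{lemma}\label{lemma:local-torus}
The following assertions hold.
\begin{itemize}
\item[(i)] The group $P$ meets every finite subgroup of $\Gamma_0$ in a subgroup of bounded index.
\item[(ii)] Every point $b\in B^\circ$ has a connected neighborhood $U_b\subset B^\circ$ such that $P$ is contained in a compact Lie group $H_b$ of automorphisms of $f^{-1}(U_b)$ over $U_b$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E\to B^\circ$ be the vector bundle with fibers $E_b=H^0(F_b,\TTT_{F_b})$. Let $\AAA\to B^\circ$ be the complex space of automorphisms of the fibers of $f$. It is an open subspace of the relative Douady space of $X^\circ\times_{B^\circ}X^\circ$, see \cite{Pourcin}. Its fibers are the Lie groups $\Aut(F_b)$, so its Zariski tangent spaces have dimension at most $\dim B+\rk E=\dim E$. The holomorphic map $\exp\colon E\to\AAA$ has injective differential at every central element $m$ of a Lie algebra $E_b$. Comparing the dimensions, we see that it is a local isomorphism at $m$.

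Fix $b\in B^\circ$, and let $\mathfrak{c}\subset E_b$ be the Lie algebra of $C(F_b)$. Let $P_b$ be the set of elements of finite order in $\Gamma_0$ whose restriction to $F_b$ lies in $C(F_b)$. Take $g\in P_b$, and write $g\vert_{F_b}=\exp m$ with $m\in\mathfrak{c}$. By the above, there is a unique germ $\xi$ of a holomorphic section of $E$ at $b$ such that
\begin{equation}\label{eq:log}
\xi(b)=m,\qquad \exp\xi=g.
\end{equation}
Since $\Gamma_0$ acts trivially on $E$, it commutes with $g$ near $F_b$, and hence everywhere. Thus $P_b$ is a subgroup of $P$, and it embeds into $C(F_b)$. Since $F_b$ is $N$-tame, $P_b$ meets every finite subgroup of $\Gamma_0$ in a subgroup of bounded index. This proves assertion~(i). It also shows that $P_b$ has finite index in $P$, because $P$ is a directed union of finite groups.

Let $\Lambda\subset\mathfrak{c}$ be the kernel of the exponential map, and let $\Lambda'\subset\mathfrak{c}$ be the preimage of $P_b$. Then $\Lambda\subset\Lambda'\subset\Lambda\otimes\QQ$. For $m\in\Lambda'$, denote by $\xi_m$ the germ given by \eqref{eq:log}. The endomorphism $\operatorname{ad}\xi_m$ of $E$ vanishes at $b$. Its exponential is the identity, because $g$ acts trivially on $E$. Hence $\operatorname{ad}\xi_m=0$ near $b$. So the germs $\xi_m$ commute, and by uniqueness the map $m\mapsto\xi_m$ is additive.

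Choose a basis $\lambda_1,\ldots,\lambda_r$ of $\Lambda$, and a connected neighborhood $U_b$ of $b$ on which all the sections $\xi_{\lambda_i}$ are defined. Their real flows commute and have period $1$. They extend the action of $C(F_b)$ from $F_b$ to $f^{-1}(U_b)$. If $m=\sum q_i\lambda_i\in\Lambda'$, then $\xi_m=\sum q_i\xi_{\lambda_i}$ by additivity. Therefore, every element of $P_b$ coincides with an element of this torus near $F_b$, and hence on the whole of $f^{-1}(U_b)$. The torus commutes with $P$, and together they generate a group $H_b$ in which the torus has finite index. This proves assertion~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:fibration}]
Let $H$ be the closure of $P$ in the compact group $\prod_{b\in B^\circ}H_b$. The components of an element of $H$ agree on the overlaps, and so define an automorphism of $X^\circ$. By the identity theorem, each projection $H\to H_b$ is injective. Thus $H$ is a compact abelian Lie group acting faithfully and smoothly on $X^\circ$. It consists of all locally uniform limits of elements of $P$, so it is normalized by $\Gamma$. Let $T$ be its identity component.

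Let $G$ run over the finite subgroups of $\Gamma$. By Lemma~\ref{lemma:local-torus}(i), the normal subgroup $G\cap P\cap T$ of $G$ has bounded index in $G\cap\Gamma_0$. Since $\Gamma/\Gamma_0$ is strongly Jordan, Lemma~\ref{lemma:groups}(ii) shows that the groups $G/(G\cap P\cap T)$ form a strongly Jordan family. Hence so do the groups $G/(G\cap T)$.

Let $M\subset X^\circ$ be the locus where $T$ acts freely. It is $\Gamma$-invariant, and it is open and dense because $T$ acts faithfully. Parallel transport with respect to a $T$-invariant connection shows that the proper submersion $X^\circ\to B^\circ$ is $T$-equivariantly locally trivial. So $M\to B^\circ$ is a smooth fiber bundle, whose fiber is described by Remark~\ref{remark:free-locus}. Therefore, $M$ is connected and has finitely generated homology, and we can apply Corollary~\ref{corollary:torus}.
\end{proof}

\section{Products of surfaces}
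\label{section:products}

When we make a fibration equivariant, its fibers get replaced by manifolds that map to products of the original fibers. In this section we study such maps for non-K\"ahler surfaces.

We will use the following facts, see \cite[Chapters~IV--VI]{BHPV}. A smooth compact complex surface is in class $\CCC$ if and only if it is K\"ahler, if and only if $\bb_1$ is even. A non-K\"ahler surface either is of class VII, or is bimeromorphic to a Kodaira surface, or has Kodaira dimension $1$. Each of these three classes is closed under deformations, and in the last two the algebraic dimension is $1$. A surface of class VII of algebraic dimension $1$ is bimeromorphic to a Hopf surface. Finally, on a non-K\"ahler surface either there are finitely many curves, or all curves lie in the fibers of an elliptic fibration.

\begin{lemma}\label{lemma:products}
Let $S_1,\ldots,S_k$ be smooth compact complex surfaces, and let
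\[
\psi=(\psi_1,\ldots,\psi_k)\colon F\dashrightarrow S_1\times\ldots\times S_k
\]
be a meromorphic map from a compact complex manifold. Suppose that $\psi$ is a local biholomorphism outside a closed analytic subset $\Sigma\subset F$ of codimension at least $2$. Then the following assertions hold.
\begin{itemize}
\item[(i)] If all $S_j$ are Kodaira surfaces, then $\psi$ is a finite unramified cover.
\item[(ii)] If $k=1$ and $S_1$ is of class VII, then $F$ is of class VII.
\item[(iii)] If all $S_j$ are of class VII, then the decomposition $\bigoplus\psi_j^*\TTT_{S_j}$ of the tangent bundle of $F\setminus\Sigma$ extends to a decomposition $\TTT_F=\bigoplus\TTT_j$, and $\Hom(\TTT_j,\TTT_l)=0$ for $j\neq l$.
\end{itemize}
\end{lemma}

\begin{proof}
The complement to $\Sigma$ in a small ball is simply connected. So in case (i) the map $\psi$ locally lifts to the universal cover $\CC^{2k}$ of the product, and extends across $\Sigma$ by Hartogs' theorem. Its Jacobian has no zeros outside $\Sigma$, and thus no zeros at all. This proves assertion~(i).

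In case (ii) the surface $F$ is not K\"ahler, since it dominates $S_1$. If $\ad(F)=0$, we are done. Otherwise $\ad(S_1)=\ad(F)=1$, so that the minimal model $S$ of $S_1$ is a Hopf surface. Let $F'\to S$ be a resolution of indeterminacies of $F\dashrightarrow S$. Since $S$ has no rational curves, the exceptional curves of $F'\to F$ are mapped to points. Hence $F'\to S$ is unramified outside a finite subset of $S$. Removing a finite subset does not change $\pi_1(S)$. So $F$ is bimeromorphic to a finite unramified cover of $S$, which is a Hopf surface. This proves assertion~(ii).

In case (iii) the projectors onto the summands extend to $F$ by Hartogs' theorem. Their images $\TTT_j$ are integrable subbundles of rank $2$. Fix $j$. For a point $x\notin\Sigma$, let $L$ be the irreducible component containing $x$ of the fiber of the meromorphic map $(\psi_l)_{l\neq j}$. It is a two-dimensional subvariety tangent to $\TTT_j$. So it is locally a finite union of plaques of this foliation, that is, a smooth compact leaf.

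One has $\dim\Sigma\le 2k-2$. Thus in a foliation chart the plaques that meet $\Sigma$ in a set of positive dimension form a set of measure zero. Hence for almost all $x$ the set $L\cap\Sigma$ is finite. Applying assertion~(ii) to $\psi_j\vert_L$, we see that $L$ is then of class VII, and so has no non-zero holomorphic $1$-forms. For $l\neq j$ the map $\psi_l$ is constant on $L$, so that $\TTT_l$ is trivial on $L\setminus\Sigma$. Therefore, a homomorphism $\TTT_j\to\TTT_l$ restricts to a pair of holomorphic $1$-forms on $L\setminus\Sigma$. They extend to $L$, and thus vanish. This proves assertion~(iii).
\end{proof}

\section{Iterated fibrations}
\label{section:towers}

In this section we prove our main results. To run an induction, we slightly enlarge the class of varieties under consideration. Fix a compact complex manifold $R$ such that $\Aut(R)$ is Jordan.

\begin{definition}\label{definition:admissible}
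A surjective holomorphic map of varieties $W\to V$ is \emph{elementary} if $W$ embeds over $V$ into $V\times_ZY$ for some basic map $Y\to Z$ and some surjective holomorphic map $V\to Z$. A variety $X$ with a meromorphic map $p\colon X\dashrightarrow R$ is \emph{admissible} if $p$ is a composition of elementary and bimeromorphic maps.
\end{definition}

Every basic map is elementary. In particular, a variety with a dominant generically finite meromorphic map to an admissible variety is admissible.

Let $f\colon X\dashrightarrow B$ be a dominant meromorphic map of varieties. An \emph{auxiliary map} for $f$ is a meromorphic map $\psi\colon X\dashrightarrow Y$, not necessarily dominant, together with a basic map $\pi\colon Y\to Z$ such that
\[
\pi\circ\psi=q\circ f
\]
for a dominant meromorphic map $q\colon B\dashrightarrow Z$. The \emph{type} of $\psi$ is the type of $\pi$.

\begin{remark}\label{remark:admissible}
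If $B$ is admissible and $\psi_1,\ldots,\psi_k$ are auxiliary maps for $f$, then the image of $(f,\psi_1,\ldots,\psi_k)$ is admissible. Indeed, for $k=1$ this follows from the definition after replacing $B$ by the graph of $q$. In general, $\psi_k$ is an auxiliary map for $(f,\psi_1,\ldots,\psi_{k-1})$, regarded as a map onto its image.
\end{remark}

\begin{theorem}\label{theorem:admissible}
Let $p\colon X\dashrightarrow R$ be an admissible variety. Let $\Gamma\subset\Aut(X)$ be a group whose elements descend to automorphisms of $R$. Then $\Gamma$ is Jordan.
\end{theorem}

\begin{proof}
We use induction on $n=\dim X$. If $n=\dim R$, then the kernel of $\Gamma\to\Aut(R)$ has order at most $\deg p$, and we apply Lemma~\ref{lemma:groups}(ii). Suppose that $n>\dim R$. We are free to replace $\Gamma$ by a subgroup of finite index, and $X$ by a smooth equivariant bimeromorphic model.

\smallskip
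\emph{Step 1: a maximal fibration.}
After such replacements, Lemma~\ref{lemma:regularization} applied to $p$ gives a $\Gamma$-equivariant fibration $f\colon X\to B$ over $R$ such that $B$ is admissible and $\dim B<n$. Among all such fibrations, for all subgroups of finite index and all models, choose one with the largest $\dim B$. By induction, the image of $\Gamma$ in $\Aut(B)$ is Jordan. Thus by Theorem~\ref{theorem:fibration} we are done as soon as we find $N$ such that a general fiber $F$ of $f$ is $N$-tame.

We call a meromorphic map from $X$ \emph{trivial} if it is constant on general fibers of $f$, that is, factors meromorphically through $B$. There exists a non-trivial auxiliary map for $f$. Indeed, write $p$ as a composition
\[
X=W_m\dashrightarrow\ldots\dashrightarrow W_0=R
\]
as in Definition~\ref{definition:admissible}. Choose $i$ such that $X\dashrightarrow W_i$ is trivial, while $X\dashrightarrow W_{i+1}$ is not. Then $W_{i+1}\to W_i$ is elementary, so that $W_{i+1}\subset W_i\times_ZY$. The induced map $X\dashrightarrow Y$ is as required.

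Let $\psi$ be any non-trivial auxiliary map. For $g\in\Gamma$ the map $\psi\circ g$ is auxiliary too, with the same $\pi$. Choose maps $\psi_j=\psi\circ g_j$ such that the image of
\begin{equation}\label{eq:Psi}
\Psi=(f,\psi_1,\ldots,\psi_k)\colon X\dashrightarrow B\times Y^k
\end{equation}
has the largest possible dimension. This dimension is greater than $\dim B$, and the sheaf
\[
\Ker d\Psi=\Ker df\cap\bigcap_{g\in\Gamma}\Ker d(\psi\circ g)
\]
is $\Gamma$-invariant. By Remark~\ref{remark:admissible}, Lemma~\ref{lemma:regularization}, and the maximality of $\dim B$, the map $\Psi$ is generically finite onto its image. Write $\pi\circ\psi_j=q_j\circ f$. For a general point $b\in B$, the map $\Psi$ restricts to a map
\begin{equation}\label{eq:Psi-b}
\Psi_b\colon F_b\dashrightarrow Y_b=\prod_{j=1}^k\pi^{-1}\big(q_j(b)\big),
\end{equation}
which is generically finite onto its image. The factors are general fibers of $\pi$, because the maps $q_j$ are dominant.

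\smallskip
\emph{Step 2: type \textup{(K)}.}
Class $\CCC$ is closed under taking products, subvarieties, and generically finite covers \cite[\S4]{Fujiki}. So if there is a non-trivial auxiliary map of type (K), then \eqref{eq:Psi-b} shows that $F$ is in class $\CCC$, and we are done by Lemma~\ref{lemma:tame}(i). From now on we assume that
\begin{equation}\label{eq:no-K}
\text{all auxiliary maps of type (K) are trivial.}
\end{equation}
In particular, every meromorphic function on $X$ is pulled back from $B$.

\smallskip
\emph{Step 3: divisors.}
By a theorem of G.\,Fischer and O.\,Forster \cite{FischerForster}, all but finitely many prime divisors on a compact complex manifold are components of polar divisors of meromorphic functions. Hence only finitely many prime divisors on $X$ dominate $B$. Suppose that $D$ is one of them. We may assume that it is $\Gamma$-invariant.

We claim that $D$ is admissible. Take $\Psi$ as in \eqref{eq:Psi}. It is defined at a general point of $D$. Let $\hat{X}$ be the graph of $\Psi$, and let $\hat{D}\subset\hat{X}$ be the proper transform of $D$. The maps $\psi_j\vert_D$ are auxiliary for $f\vert_D$, so the variety $\Psi(\hat{D})$ is admissible by Remark~\ref{remark:admissible}. The map $\hat{X}\to\Psi(\hat{X})$ is a composition of a bimeromorphic morphism and a finite one. By Hironaka's Chow lemma \cite{Hironaka}, the former is dominated by a projective modification, so the irreducible components of all fibers are Moishezon. Thus $\hat{D}\to\Psi(\hat{D})$ is a basic map of type (K), which proves the claim.

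By induction, the image of $\Gamma$ in $\Aut(D)$ is Jordan. Hence $\Gamma$ is Jordan by Corollary~\ref{corollary:subvariety}. So we may assume that no divisor dominates $B$. This means that
\begin{equation}\label{eq:codim}
\begin{gathered}
\text{every proper closed analytic subset of $X$ meets}\\
\text{a general fiber of $f$ in codimension at least $2$.}
\end{gathered}
\end{equation}

\smallskip
\emph{Step 4: type \textup{(H)}.}
Suppose that there is a non-trivial auxiliary map of type (H). For a general $b\in B$, let $E_b$ be the direct sum of the spaces of holomorphic vector fields on the factors of $Y_b$. By Grauert's theorems, these spaces are the general fibers of a coherent sheaf $\EEE$ on $B$. For a general $x\in X$ and $b=f(x)$, consider the evaluation map
\[
\ev_x\colon E_b\longrightarrow T_{\Psi_b(x)}Y_b.
\]
Choose a non-empty Zariski open subset $U\subset X$ on which $f$ is smooth, $\Psi$ is a holomorphic immersion, and $\ev$ is a homomorphism of vector bundles of constant rank $r$.

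The group with Lie algebra $E_b$ has finitely many orbits on $Y_b$. The union of its $r$-dimensional orbits is therefore a locally closed analytic subset of dimension $r$. The singular locus of this subset is invariant and has smaller dimension, so it is empty. Since $\Psi_b$ maps $F_b\cap U$ to this subset, the space $d\Psi_b(T_xF_b)$ lies in the image of $\ev_x$ for all $x\in U$. Put
\[
A'_x=\Ker\ev_x,\qquad A_x=\ev_x^{-1}\big(d\Psi_b(T_xF_b)\big).
\]
Then $T_xF_b\cong A_x/A'_x$, holomorphically in $x\in U$.

The spaces $A'_x\subset A_x$ are the general fibers of coherent subsheaves of the pull-back of $\EEE$ to a modification of $X$. So they define a meromorphic map from $X$ to the relative flag variety of $\EEE$ over $B$. This is an auxiliary map of type (K), and it is trivial by \eqref{eq:no-K}. Thus for a general fiber $F$ the spaces $A_x$ and $A'_x$ do not depend on $x\in F\cap U$, and $\TTT_F$ is trivial over $F\cap U$. By \eqref{eq:codim} and Hartogs' theorem, $\TTT_F$ is trivial. We are done by Lemma~\ref{lemma:tame}(ii).

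\smallskip
\emph{Step 5: type \textup{(S)}, reduction to a product.}
It remains to consider a non-trivial auxiliary map $\psi\colon X\dashrightarrow Y$ of type (S). It is dominant, since otherwise its image would be of type (K) over $Z$. Using resolutions and Stein factorization, we may assume that $\pi\colon Y\to Z$ is a fibration.

There are no dominant meromorphic maps
\begin{equation}\label{eq:factorization}
Y\dashrightarrow Y'\dashrightarrow Z,\qquad \dim Y'=\dim Z+1,
\end{equation}
with composition $\pi$. Indeed, on suitable models both of them would be basic of type (K). By \eqref{eq:no-K}, first the map $X\dashrightarrow Y'$ and then the map $\psi$ would be trivial.

The smooth fibers of $\pi$ are not K\"ahler, by \eqref{eq:no-K}. They do not have Kodaira dimension $1$, because then a relative pluricanonical map would give a factorization \eqref{eq:factorization}. So either all of them are bimeromorphic to Kodaira surfaces, or all of them are of class VII.

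Take $\Psi$ as in \eqref{eq:Psi}, and let $X_l$ be the image of $(f,\psi_1,\ldots,\psi_l)$, with $X_0=B$. We claim that $\dim X_l-\dim X_{l-1}\neq 1$. Otherwise the last projection maps the components of general fibers of $X_l\to X_{l-1}$ isomorphically to curves in smooth fibers of $\pi$. These curves cover a dense subset of $Y$, because $\psi_l$ is dominant. By geometric flattening, they are general members of a family parameterized by a compact irreducible subspace $Y'$ of the Barlet space of $Y$. On a non-K\"ahler surface, every point lies on finitely many irreducible curves, and a general point lies on at most one. Hence the incidence variety of this family maps bimeromorphically to $Y$. This gives a factorization \eqref{eq:factorization}, which is a contradiction.

Therefore, all these differences equal $0$ or $2$. Discarding the maps $\psi_l$ for which the difference is $0$ does not change $\Ker d\Psi$. So we may assume that $\dim F=2k$. By \eqref{eq:codim}, for a general fiber $F$ the map \eqref{eq:Psi-b} is now a map
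\[
F\dashrightarrow S_1\times\ldots\times S_k
\]
that is a local biholomorphism outside a subset of codimension at least $2$. Here the $S_j$ are general fibers of $\pi$.

\smallskip
\emph{Step 6: Kodaira surfaces.}
Suppose that the minimal models $\bar{S}_j$ of $S_j$ are Kodaira surfaces. The twelfth power of the canonical bundle of $\bar{S}_j$ is trivial. So the exceptional curves of the general fibers of $\pi$ lie in the relative base locus of the twelfth power of the canonical bundle of $Y$. This is a proper closed analytic subset of $Y$. Applying \eqref{eq:codim} to its preimages under the maps $\psi_j$, we see that $F\dashrightarrow\prod\bar{S}_j$ is still a local biholomorphism outside a subset of codimension at least $2$. We are done by Lemmas~\ref{lemma:products}(i) and~\ref{lemma:tame}(v).

\smallskip
\emph{Step 7: surfaces of class VII.}
Suppose that the $S_j$ are of class VII, and put
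\[
\DDD=\Ker d(f,\psi_2,\ldots,\psi_k).
\]
On a general fiber $F$, this sheaf generically coincides with the subbundle $\TTT_1$ from Lemma~\ref{lemma:products}(iii). By that lemma, $\TTT_1$ is the image of a \emph{central} idempotent of the algebra $\End(\TTT_F)$. The same holds for every $\Gamma$-translate of $\DDD$. The algebra $\End(\TTT_F)$ has at most $2^{2k}$ central idempotents, and any finite number of distinct translates of $\DDD$ remain distinct on a general fiber. Hence a subgroup of finite index in $\Gamma$ preserves $\DDD$.

By Remark~\ref{remark:admissible} and Lemma~\ref{lemma:regularization}, we obtain a fibration, equivariant for this subgroup, whose base is admissible of dimension $n-2$. Since $\dim B=n-2k$ is maximal, we have $k=1$. Thus $F$ is a surface of class VII by Lemma~\ref{lemma:products}(ii). All smooth fibers of $f$ are diffeomorphic, so by Corollary~\ref{corollary:VII} the general fibers are $N$-tame for a common $N$. This completes the proof.
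\end{proof}

Theorem~\ref{theorem:relative} is a particular case of Theorem~\ref{theorem:admissible} with $R=Y_0$, and Theorem~\ref{theorem:main} is obtained when $R$ is a point.

\begin{proof}[Proof of Corollary~\ref{corollary:examples}]
In case (i), let $Y_m\to\ldots\to Y_0$ be the iterated bundle, where $Y_0$ is a point, and let $X_i$ be the image of $X$ in $Y_i$. The restriction of the bundle $Y_{i+1}\to Y_i$ to $X_i$ is a basic map. Hence $X_{i+1}\to X_i$ is elementary, and Theorem~\ref{theorem:admissible} applies.

In case (ii), if $X$ has a dominant meromorphic map to a curve or a surface, we use Theorem~\ref{theorem:main}. Otherwise $\ad(X)=0$, and by \cite{FischerForster} the non-empty set of prime divisors on $X$ is finite. So a subgroup of finite index in $\Aut(X)$ preserves a prime divisor $D$. The group $\Aut(D)$ is Jordan by Theorem~\ref{theorem:main}, and it remains to apply Corollary~\ref{corollary:subvariety}.
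\end{proof}

\begin{thebibliography}{BHPV04}

\bibitem[AS68]{AtiyahSinger}
M.\,F. Atiyah, I.\,M. Singer. The index of elliptic operators. III. \emph{Ann. of Math.} 87 (1968), 546--604.

\bibitem[BHPV04]{BHPV}
W. Barth, K. Hulek, C. Peters, A. Van de Ven. \emph{Compact complex surfaces}. Second edition. Springer, 2004.

\bibitem[BM97]{BM}
E. Bierstone, P. Milman. Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant. \emph{Invent. Math.} 128 (1997), 207--302.

\bibitem[Bla56]{Blanchard}
A. Blanchard. Sur les vari\'et\'es analytiques complexes. \emph{Ann. Sci. \'Ecole Norm. Sup.} 73 (1956), 157--202.

\bibitem[BKKY20]{BKKY}
F. Bogomolov, N. Kurnosov, A. Kuznetsova, E. Yasinsky. Geometry and automorphisms of non-K\"ahler holomorphic symplectic manifolds. arXiv:2005.01193.

\bibitem[CP94]{CampanaPeternell}
F. Campana, Th. Peternell. Cycle spaces. In \emph{Several complex variables VII}, Encyclopaedia Math. Sci. 74, Springer, 1994, 319--349.

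\bibitem[CPS14]{CPS}
B. Csik\'os, L. Pyber, E. Szab\'o. Diffeomorphism groups of compact $4$-manifolds are not always Jordan. arXiv:1411.7524.

\bibitem[Dau24]{Daura}
J. Daura Serrano. Actions of large finite groups on aspherical manifolds. arXiv:2407.13602.

\bibitem[FF79]{FischerForster}
G. Fischer, O. Forster. Ein Endlichkeitssatz f\"ur Hyperfl\"achen auf kompakten komplexen R\"aumen. \emph{J. Reine Angew. Math.} 306 (1979), 88--93.

\bibitem[Fuj78]{Fujiki}
A. Fujiki. Closedness of the Douady spaces of compact K\"ahler spaces. \emph{Publ. Res. Inst. Math. Sci.} 14 (1978), 1--52.

\bibitem[Gol23]{Golota}
A. Golota. Finite groups acting on compact complex parallelizable manifolds. arXiv:2302.13513.

\bibitem[Hir75]{Hironaka}
H. Hironaka. Flattening theorem in complex-analytic geometry. \emph{Amer. J. Math.} 97 (1975), 503--547.

\bibitem[Ino74]{Inoue}
M. Inoue. On surfaces of class $\mathrm{VII}_0$. \emph{Invent. Math.} 24 (1974), 269--310.

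\bibitem[JM22]{JiaMeng}
J. Jia, S. Meng. Equivariant K\"ahler model for Fujiki's class. arXiv:2201.06748.

\bibitem[Kim18]{Kim}
J.\,H. Kim. Jordan property and automorphism groups of normal compact K\"ahler varieties. \emph{Commun. Contemp. Math.} 20 (2018), 1750024.

\bibitem[Kod66]{Kodaira}
K. Kodaira. On the structure of compact complex analytic surfaces. II. \emph{Amer. J. Math.} 88 (1966), 682--721.

\bibitem[LR10]{LeeRaymond}
K.\,B. Lee, F. Raymond. \emph{Seifert fiberings}. Math. Surveys Monogr. 166, Amer. Math. Soc., 2010.

\bibitem[Log22]{Loginov}
K. Loginov. Jordan property for groups of bimeromorphic self-maps of complex manifolds with large Kodaira dimension. arXiv:2209.12032.

\bibitem[LMZ25]{LMZ}
Y. Luo, S. Meng, D.-Q. Zhang. Jordan property for automorphism groups of compact varieties. arXiv:2502.16956.

\bibitem[MPZ20]{MPZ}
S. Meng, F. Perroni, D.-Q. Zhang. Jordan property for automorphism groups of compact spaces in Fujiki's class $\mathcal{C}$. arXiv:2011.09381.

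\bibitem[MZ18]{MengZhang}
S. Meng, D.-Q. Zhang. Jordan property for non-linear algebraic groups and projective varieties. \emph{Amer. J. Math.} 140 (2018), 1133--1145.

\bibitem[MiR13]{Riera-Odd}
I. Mundet i Riera. Finite group actions on manifolds without odd cohomology. arXiv:1310.6565.

\bibitem[MiR15]{Riera-Symp}
I. Mundet i Riera. Finite groups acting symplectically on $T^2\times S^2$. arXiv:1502.02420.

\bibitem[Pop11]{Popov2011}
V.\,L. Popov. On the Makar-Limanov, Derksen invariants, and finite automorphism groups of algebraic varieties. In \emph{Affine algebraic geometry}, CRM Proc. Lecture Notes 54, Amer. Math. Soc., 2011, 289--311.

\bibitem[Pop18]{Popov-Lie}
V.\,L. Popov. The Jordan property for Lie groups and automorphism groups of complex spaces. arXiv:1804.00323.

\bibitem[Pou69]{Pourcin}
G. Pourcin. Th\'eor\`eme de Douady au-dessus de $S$. \emph{Ann. Scuola Norm. Sup. Pisa} 23 (1969), 451--459.

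\bibitem[PS20]{PS-IK}
Yu. Prokhorov, C. Shramov. Automorphism groups of Inoue and Kodaira surfaces. \emph{Asian J. Math.} 24 (2020); arXiv:1812.02400.

\bibitem[PS21]{PS-surfaces}
Yu. Prokhorov, C. Shramov. Automorphism groups of compact complex surfaces. \emph{Int. Math. Res. Not.} (2021); arXiv:1708.03566.

\bibitem[Sav20]{Savelyeva}
A. Savelyeva. Automorphisms of Hopf manifolds. arXiv:2012.02270.

\bibitem[Tel94]{Teleman}
A. Teleman. Projectively flat surfaces and Bogomolov's theorem on class $\mathrm{VII}_0$ surfaces. \emph{Internat. J. Math.} 5 (1994), 253--264.

\bibitem[Weh94]{Wehrfritz}
B.\,A.\,F. Wehrfritz. Two remarks on polycyclic groups. \emph{Bull. London Math. Soc.} 26 (1994), 543--548.

\bibitem[Zar14]{Zarhin}
Yu.\,G. Zarhin. Theta groups and products of abelian and rational varieties. \emph{Proc. Edinb. Math. Soc.} 57 (2014), 299--304.

\end{thebibliography}

\end{document}
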